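# The Complexity of SPEs in Two-player Mean-payoff Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** The subgame-perfect equilibrium (SPE) threshold problem in mean-payoff games is known to be NP-complete when the number of players is unbounded and payoffs are defined by a limit inferior. We prove that it is NP-complete already for two players and rewards in $\{0,1\}$, and that so is the existence of an SPE. We determine the exact range of $\varepsilon$ for which this extends to $\varepsilon$-SPEs. We also extend the NP upper bound to games in which any of the players use a limit superior, classify the threshold problem for every fixed set of players, and give an approximation scheme.

## 1 Introduction

A Nash equilibrium (NE) is a strategy profile in which no player gains by changing strategy alone. In a sequential game, an NE may rest on threats that nobody would want to carry out. Subgame-perfect equilibria (SPEs) exclude such threats by requiring an NE after every history. In mean-payoff games on graphs, SPEs may fail to exist [15], which makes it natural to ask whether a given game has one, possibly with payoffs between given thresholds.

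Brice, Raskin and van den Bogaard proved that both questions are NP-complete [6]. Their lower bound uses one player for each variable of a formula, and their upper bound is restricted to payoffs defined by a limit inferior. This leaves open the possibility of a polynomial algorithm for a fixed number of players and small rewards, such as exists for NEs [16]. We show that there is none unless $\mathbf P=\mathbf{NP}$.

**Contributions.** Our main result is that two players and rewards in $\{0,1\}$ suffice for NP-hardness. For such games, the $\varepsilon$-SPE threshold problem is NP-complete for every fixed rational $\varepsilon\in[0,1)$ (Theorem 1), and the $\varepsilon$-SPE existence problem is NP-complete for every fixed rational $\varepsilon\in[0,1/2)$ (Theorem 2). Both ranges are optimal, and so is the number of players.

The proof encodes a whole valuation in one real number, the least payoff to which a player can be held in equilibrium. We first show that systems of inequalities built from minima, maxima and increasing affine maps are NP-hard, even with small coefficients. We then show that two players can simulate any such system.

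Next, we let each player use either a limit inferior or a limit superior. The threshold problem remains in NP (Theorem 4). Our lower bound applies as soon as two players use the same limit. For exactly two players using different limits, the problem is still NP-hard (Theorem 3), but it can be solved in pseudo-polynomial time (Theorem 6). This yields a classification for every fixed set of players (Theorem 7).

Finally, for a fixed number of players, the hardness depends on very high precision: if $\varepsilon$ may be exceeded by $1/N$, the problem can be solved in time polynomial in $N$ and in the magnitude of the rewards (Theorem 5).

**Related works.** Requirements and the fixed-point characterization of SPEs are due to Brice, Raskin and van den Bogaard [4], following Flesch and Predtetchinski [12]. Our upper bounds adapt that characterization and the punishing cycles of [6]. Theorem 2 uses the game of Solan and Vieille [15], as does the corresponding reduction in [6]. This line of work is gathered in [2] and was recently extended to weak SPEs [3]. To our knowledge, it contains neither a lower bound for mean-payoff games with a fixed number of players nor a treatment of the limit superior.

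In parity games, the SPE threshold problem is fixed-parameter tractable in the numbers of players and colors [5]. With preferences given by automata, it is ExpTime-complete for two players [7]. For NEs in mean-payoff games, Ummels and Wojtczak [16] enumerate one threshold per player and solve linear programs over flows, a technique that we reuse. Zero-sum mean-payoff games have recently been solved in quasipolynomial time [14], but we need only the classical results of [10, 17].

Etessami et al. [11] show that the least fixed point of a monotone function of one variable is NP-hard to compute when the function is given by an arbitrary polynomial-time algorithm. Chatterjee et al. [9] prove NP-completeness for several classes of linear *equations* with minima and maxima. We need inequalities with much more restricted operations, and obtain them with an arithmetic version of the classical dual-rail encoding of circuits. Up to a change of sign, our systems are max-closed semilinear constraints in the sense of Bodirsky and Mamino [1].

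**Structure of the paper.** Section 2 gives the background. Section 3 proves the hardness of monotone systems, and Section 4 simulates them with two players. Section 5 treats two players using different limits. Section 6 characterizes $\varepsilon$-SPEs by finite objects, and Section 7 derives the algorithms and the classification. Two proofs are given in the appendix.

## 2 Background

**Games, strategies, equilibria.**

**Definition 1 (Mean-payoff game).** A *mean-payoff game* consists of a finite set $\Pi$ of players, a finite directed graph $(V,E)$ in which every vertex has a successor, a partition $(V_i)_{i\in\Pi}$ of $V$, a reward function $r:E\to\mathbb Q^\Pi$, and a *type*, inf or sup, for each player. The payoff $\mu_i(\rho)$ of player $i$ in a play (an infinite path) $\rho$ is the limit inferior or superior, according to that type, of
$$\frac1n\sum_{k<n}r_i(\rho_k\rho_{k+1}).$$

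The games of [6] are those in which all players have type inf. Payoffs do not depend on finite prefixes. We write $\mathsf{Occ}(\rho)$ and $\mathsf{Inf}(\rho)$ for the sets of vertices that $\rho$ visits at least once and infinitely often.

A *strategy profile* $\sigma$ from $v$ maps each history (finite path) starting in $v$ to a successor of its last vertex. Player $i$'s strategy is its restriction to the histories ending in $V_i$, and $\sigma_{-i}$ denotes the strategies of the others. We write $\langle\sigma\rangle$ for the outcome of $\sigma$, and $\sigma_{\upharpoonright h}$ for the profile it induces after the history $h$. The *best-response value* $\mathsf{br}_i(\sigma)$ is the supremum of $\mu_i$ over the plays compatible with $\sigma_{-i}$.

**Definition 2 ($\varepsilon$-SPE).** The profile $\sigma$ is an *$\varepsilon$-SPE* if $\mathsf{br}_i(\sigma_{\upharpoonright h})\le\mu_i(\langle\sigma_{\upharpoonright h}\rangle)+\varepsilon$ for all histories $h$ and players $i$. An *SPE* is a $0$-SPE.

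If $\sigma$ is an $\varepsilon$-SPE, so is every $\sigma_{\upharpoonright h}$.

**Definition 3 (Decision problems).** Given a game, a vertex $v_0$, a rational $\varepsilon\geq 0$ and $\bar x,\bar y\in\mathbb Q^\Pi$, the *$\varepsilon$-SPE threshold problem* asks for an $\varepsilon$-SPE $\sigma$ from $v_0$ with $\bar x\le\mu(\langle\sigma\rangle)\le\bar y$. The *$\varepsilon$-SPE existence problem* is the same question without thresholds.

**Set of possible payoffs.** A set $K\subseteq V$ is *strongly connected* if it induces a strongly connected graph with at least one edge. A *flow* on $K$ is a probability distribution $\phi$ on the edges of that graph, with equal incoming and outgoing mass at each vertex. Flows are the convex combinations of the uniform distributions on simple cycles. We set $r(\phi)=\sum_e\phi(e)r(e)$.

A vector $z$ is *realizable* in $K$ if there are flows $(\phi^j)_{j\in\Pi}$ on $K$ such that, for all players $i$ and $j$:

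- $r_i(\phi^i)=z_i$;
- $r_i(\phi^j)\ge z_i$ if $i$ has type inf, and $r_i(\phi^j)\le z_i$ if $i$ has type sup.

These conditions are linear. The next lemma is known for players of type inf [8].

**Lemma 1 (App. A).** *Let $K$ be strongly connected. If $\mathsf{Inf}(\rho)\subseteq K$, then $\mu(\rho)$ is realizable in $K$. Conversely, from any vertex of $K$, every realizable vector is the payoff vector of a play that stays in $K$.*

**Two-player zero-sum games.**

**Lemma 2 ([10, 17]).** *In a finite weighted graph shared between a minimizer and a maximizer, let $W$ be the set of positions from which the minimizer can keep the limit inferior of the average weight at most $\alpha$. She has a memoryless strategy under which every cycle reachable from $W$ has mean weight at most $\alpha$. For rational $\alpha$ and integer weights in $[-R,R]$, the set $W$ is computable in time polynomial in the input size and $R$.*

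## 3 Monotone systems

**Definition 4 (Monotone system).** A *monotone system* has a finite set $X$ of variables. Each $g\in X$ comes with a nonempty family $\mathcal S_g$ of nonempty subsets of $X$, and with a strictly increasing rational affine map $f_g$ such that $f_g([0,1])$ meets $[0,1]$. Write $x_S=\max_{h\in S}x_h$. A vector $x\in[0,1]^X$ is a *solution* if, for every $g$,
$$x_g\ge\min\Big\{1,\ \min_{S\in\mathcal S_g}f_g(x_S)\Big\}.$$
A solution is *proper* if $f_g(x_S)\in[0,1]$ for all $g$ and all $S\in\mathcal S_g$.

**Lemma 3.** *From a CNF formula, one can construct in polynomial time a monotone system, a variable $g_0$ and a rational $\theta\in[0,1)$, with all numerators and denominators polynomially bounded, such that:*

1. *if the formula is satisfiable, there is a proper solution with $x_{g_0}\le\theta$;*
2. *if there is a solution with $x_{g_0}\le\theta$, the formula is satisfiable.*

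*Proof.* Let the formula have $n$ variables. Let $M\ge2^{n+1}$ be the product of the first $n+1$ primes $p_1,\dots,p_{n+1}$, each of which is $O(n\log n)$.

*Valuations as real numbers.* For $t\in\mathbb R$, define
$$s_1=t-\frac{2^n}M,\qquad s_{k+1}=|s_k|-\frac{2^{n-k}}M\quad(1\le k<n).$$
For a literal $\ell$ on the $k$-th variable, let $s_\ell=s_k$ if $\ell$ is positive and $s_\ell=-s_k$ otherwise. With $C$ ranging over the clauses, let
$$e(t)=\frac1M-\min_C\max_{\ell\in C}s_\ell .$$
If $e(t)\le0$ for some real $t$, the signs of the $s_k$ give a satisfying valuation.

Conversely, write a satisfying valuation as $(\beta_k)_k\in\{-1,1\}^n$. Put $a_n=\beta_n$ and $a_k=\beta_k(a_{k+1}+2^{n-k})$. By downward induction, $a_k$ has sign $\beta_k$ and $1\le|a_k|\le2^{n-k+1}-1$. For $t=(a_1+2^n)/M\in[0,1]$ we get $s_k=a_k/M$ for all $k$, hence $e(t)\le0$.

*Removing negations.* The function $e$ is computed from $t$ by a circuit of polynomial size using negations, minima, maxima and additions of constants. Replace each value $s$ of that circuit by the two values $s^\pm=2t\pm s$. Then
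$$t^+=3t,\qquad t^-=t,\qquad(-s)^\pm=s^\mp,\qquad(s+c)^\pm=s^\pm\pm c,$$
$$\max(s,s')^+=\max(s^+,s'^+),\qquad\max(s,s')^-=\min(s^-,s'^-),$$
and dually for minima. Thus $F(t)=e^+/2=t+e(t)/2$ is computed by a circuit whose gates are minima, maxima and increasing affine maps of one argument. Moreover, $F(t)\le t$ if and only if $e(t)\le0$.

*Removing large denominators.* Every added constant is a multiple of $1/M$ in $[-1,1]$. By the Chinese remainder theorem, it equals $c_0+\sum_lc_l/p_l$ for integers $0\le c_l<p_l$ and $|c_0|\le n+2$. We add these terms one gate at a time, with $c_0$ last. For $t\in[0,1]$, the values $s^\pm$ lie in $[-2,4]$, so all gates take values in $[-D,D]$, where $D=n+5$.

*The system.* Let $\iota(y)=(y+D)/2D$ and $\theta=\iota(1)$. The variables are the input $g_0$ and the gates.

- A gate $g$ applying $f$ to $h$ has $f_g=\iota\circ f\circ\iota^{-1}$ and $\mathcal S_g=\{\{h\}\}$.
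- A maximum of $h,h'$ has $\mathcal S_g=\{\{h,h'\}\}$, and a minimum has $\mathcal S_g=\{\{h\},\{h'\}\}$. In both cases $f_g$ is the identity.
- The input has $\mathcal S_{g_0}=\{\{o\}\}$, where $o$ is the output gate, and $f_{g_0}$ is the identity.

Evaluating the circuit at $0$ shows that each $f_g([0,1])$ meets $[0,1]$.

If $t\in[0,1]$ and $F(t)\le t$, the images under $\iota$ of $t$ and of the gate values at $t$ form a proper solution. This proves (1).

For (2), let $t=\iota^{-1}(x_{g_0})\le1$. By monotonicity, every gate has value at most $D$ at $t$. By induction along the circuit, $x_g$ is therefore at least the image under $\iota$ of the value of $g$ at $t$. The inequality for $g_0$ then gives $t\ge F(t)$. ∎

## 4 Simulating a system with two players

**Terminals.** The following small game has a whole segment of SPE payoffs.

**Definition 5 (Terminal).** Let $p\le q$ coordinatewise in $\mathbb Q^2$. The *terminal* $[p,q]$ has two vertices $t_1\in V_1$ and $t_2\in V_2$. Each has a loop with reward $p$, and the edges $t_1t_2$ and $t_2t_1$ have reward $q$. The terminal is entered at $t_1$, and no edge leaves it.

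**Lemma 4.** *Every point of the segment $[p,q]$ is the payoff vector of an SPE of the terminal. In every play, each player $i$ gets $p_i+s_i(q_i-p_i)$ with $s_i\in[0,1]$. Here $s_1=s_2$ if the players have the same type, and $s_1\le s_2$ if player 1 has type inf and player 2 has type sup.*

*Proof.* Take for $s_i$ the lower or upper frequency of the edges with reward $q$, according to the type of $i$. Every value in $[0,1]$ is the limit frequency of some play. The players follow such a play, and after any deviation both take their loops forever. A player acting alone can then change vertex at most once, and so gets $p_i$. This profile is an SPE. ∎

**The simulation.** Fix a rational $\varepsilon\in[0,1)$, a monotone system, and two players of the same type. Let $\kappa(y)=\varepsilon+(1-\varepsilon)y$. When $i$ is a player, $j$ denotes the other one, and $(a,b)_i$ is the vector giving $a$ to $i$ and $b$ to $j$. We use the terminals
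$$\top=\{(1,1)\},\qquad L_i=[(0,1)_i,(1,1)],$$
$$T_{g,i}=\big\{(\kappa(f_g(y)),(1-\varepsilon)y)_i\ \big|\ y\in[0,1],\ f_g(y)\in[0,1]\big\}.$$
For each variable $g$, player $i$ and set $S\in\mathcal S_g$, the game has the following vertices. Their outgoing edges have reward $(0,0)$.

| Vertex | Owner | Successors |
|---|---|---|
| $u_{g,i}$ | $j$ | $\top$, and $v_{g,i,S}$ for $S\in\mathcal S_g$ |
| $v_{g,i,S}$ | $i$ | $L_i$ and $w_{g,i,S}$ |
| $w_{g,i,S}$ | $j$ | $T_{g,i}$, and $u_{h,j}$ for $h\in S$ |

The idea is that $\kappa(x_g)$ is the lowest value to which player $i$ can be held from $u_{g,i}$. At $w_{g,i,S}$, player $j$ demands the best of his options, which computes a maximum. The slope of $T_{g,i}$ turns this demand into a payoff for $i$. At $u_{g,i}$, player $j$ gets $1$ on every branch, so he is willing to choose the worst branch for $i$. This computes a minimum.

**Lemma 5.**

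1. *If $x$ is a proper solution, then from each $u_{g,i}$ there is an $\varepsilon$-SPE giving player $i$ at most $(1-\varepsilon)x_g$.*
2. *There is a solution $x$ such that, for all $g$ and $i$, every $\varepsilon$-SPE $\sigma$ from $u_{g,i}$ satisfies $\mathsf{br}_i(\sigma)\ge\kappa(x_g)$.*

*Proof.* (1) Consider the following profile.

- At $u_{g,i}$, move to $v_{g,i,S}$ for a set $S$ minimizing $x_S$. For this set, $f_g(x_S)\le x_g$.
- At $v_{g,i,S}$, enter $L_i$ and play an SPE with payoff vector $((1-\varepsilon)f_g(x_S),1)_i$.
- At $w_{g,i,S}$, enter $T_{g,i}$ and play an SPE with payoff vector $(\kappa(f_g(x_S)),(1-\varepsilon)x_S)_i$.

These SPEs exist by Lemma 4, so no deviation inside a terminal is profitable.

From $w_{g,i,S}$, player $i$ cannot avoid $T_{g,i}$, and his best-response value equals his payoff $\kappa(f_g(x_S))$. From $v_{g,i,S}$, his best-response value is therefore $\kappa(f_g(x_S))$, which exceeds his payoff by exactly $\varepsilon$, while player $j$ gets the maximal payoff $1$. The same holds from $u_{g,i}$, with the chosen set $S$. In particular, from $u_{g,i}$ player $i$ gets at most $(1-\varepsilon)x_g$ and has best-response value at most $\kappa(x_g)$.

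It remains to consider player $j$ at $w_{g,i,S}$. By moving to $u_{h,j}$ with $h\in S$, he obtains at most $\kappa(x_h)\le(1-\varepsilon)x_S+\varepsilon$, as required.

(2) Let $N_i(v)$ be the infimum of $\mathsf{br}_i(\sigma)$ over the $\varepsilon$-SPEs $\sigma$ from $v$, or $1$ if there is none. Define $x_g\le1$ by
$$\kappa(x_g)=\min\{N_1(u_{g,1}),N_2(u_{g,2})\}.$$
Let $\sigma$ be an $\varepsilon$-SPE from $v$, and let $v'$ be a successor of $v$. If $v\in V_i$, or if $\sigma$ moves to $v'$, then
$$\mathsf{br}_i(\sigma)\ge\mathsf{br}_i(\sigma_{\upharpoonright vv'})\ge N_i(v').\tag{1}$$
In particular $N_i(u_{h,j})=1$, since player $i$ owns $u_{h,j}$ and can move to $\top$.

Now let $\sigma$ be an $\varepsilon$-SPE from $w_{g,i,S}$. If it moves to some $u_{h,j}$, then $\mathsf{br}_i(\sigma)=1$. Otherwise, by Lemma 4, its payoff vector is $(\kappa(f_g(y)),(1-\varepsilon)y)_i$ for some $y$ with $f_g(y)\in[0,1]$. For each $h\in S$,
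$$\kappa(y)=(1-\varepsilon)y+\varepsilon\ge\mathsf{br}_j(\sigma)\ge N_j(u_{h,j})\ge\kappa(x_h),$$
so $y\ge x_S$. In both cases $\mathsf{br}_i(\sigma)\ge\kappa(\gamma_S)$, where $\gamma_S$ is $f_g(x_S)$ truncated to $[0,1]$.

Inequality (1) now gives $N_i(v_{g,i,S})\ge N_i(w_{g,i,S})\ge\kappa(\gamma_S)$, and then $N_i(u_{g,i})\ge\min_S\kappa(\gamma_S)$. This holds for both players, so $x_g\ge\min_S\gamma_S$. Hence $x\in[0,1]^X$, and $x$ is a solution. ∎

**The two lower bounds.**

**Theorem 1.** *For every rational $\varepsilon\in[0,1)$, the $\varepsilon$-SPE threshold problem is NP-hard for two players of the same type and rewards in $\{0,1\}$.*

*Proof.* Apply the construction to the system of Lemma 3, and fix a player $i$. The following statements are equivalent:

- (a) the formula is satisfiable;
- (b) some $\varepsilon$-SPE from $u_{g_0,i}$ gives player $i$ at most $(1-\varepsilon)\theta$;
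- (c) some $\varepsilon$-SPE $\sigma$ from $u_{g_0,i}$ has $\mathsf{br}_i(\sigma)\le\kappa(\theta)$.

Indeed, (a) implies (b) by Lemmas 3(1) and 5(1), (b) implies (c) by Definition 2, and (c) implies (a) by Lemmas 5(2) and 3(2). Statement (b) is an instance of the threshold problem.

All rewards lie in $[0,1]$. Within each strongly connected component, they have a polynomially bounded common denominator $d$. Replace each edge $e$ of the component by a path of $d$ edges whose rewards lie in $\{0,1\}^2$ and sum to $d\,r(e)$. Give reward $(0,0)$ to the edges between components. The new vertices offer no choice and the payoffs of corresponding plays are equal, so $\varepsilon$-SPEs are preserved. ∎

**Theorem 2.** *For every rational $\varepsilon\in[0,1/2)$, the $\varepsilon$-SPE existence problem is NP-hard for two players of the same type and rewards in $\{0,1\}$.*

*Proof.* Build the game above for the parameter $2\varepsilon$, before subdividing edges, and replace each reward $(r_1,r_2)$ by $((1+r_1)/2,\,r_2/2)$. The $2\varepsilon$-SPEs become the $\varepsilon$-SPEs. Player 2 now gets at most $1/2$, and $\top$ still gives $1$ to player 1. Let $u=u_{g_0,2}\in V_1$ and $c=(1-2\varepsilon)\theta/2$. By statement (c), the formula is satisfiable if and only if some $\varepsilon$-SPE $\tau$ from $u$ has $\mathsf{br}_2(\tau)\le c+\varepsilon$.

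Add two vertices $a\in V_1$ and $b\in V_2$, with edges $ab$ and $ba$ of reward $(0,1)$. Add an edge from $b$ to $u$, and an edge from $a$ to a terminal $Z=\{(1/2,c)\}$. The initial vertex is $a$.

Suppose that $\tau$ exists. Let player 1 always move from $a$ to $Z$, let player 2 always move from $b$ to $a$, and play $\tau$ from $u$. From $a$ or $b$, the payoff vector is $(1/2,c)$. By deviating, player 1 gets $0$ or $1/2$, and player 2 gets at most $c+\varepsilon$. This profile is an $\varepsilon$-SPE.

Suppose that $\tau$ does not exist, and let $\sigma$ be an $\varepsilon$-SPE from $a$. After a history ending in $b$, the outcome cannot stay in $\{a,b\}$, because player 1 would gain $1/2>\varepsilon$ by moving to $Z$. It cannot end in $Z$ either, because player 2 could obtain more than $c+\varepsilon$ by moving to $u$. So it reaches $u$.

After any history ending in $a$, player 1 can therefore reach $u$ and move to $\top$, which gives $1>1/2+\varepsilon$. Hence $\sigma$ never moves to $Z$. But then player 2 can stay in $\{a,b\}$ forever and get $1$, whereas the outcome from $b$ gives him at most $1/2$. This is a contradiction.

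Finally, subdivide the edges as in Theorem 1. ∎

*Remark.* Both ranges are optimal for rewards in $[0,1]$, whatever the number of players. If $\varepsilon\ge1$, every profile is an $\varepsilon$-SPE, and by Lemma 1 the threshold problem amounts to one linear program per reachable strongly connected component.

If $\varepsilon\ge1/2$, an $\varepsilon$-SPE always exists. Indeed, every game in which each player has a Borel win-or-lose objective has an SPE [13]. Apply this to the objectives $\mu_i\ge1/2$. In any subgame, a winning player can gain at most $1/2$, and a losing player cannot reach $1/2$.

## 5 Two players of different types

When the types differ, Lemma 4 passes lower bounds in one direction only. We replace the missing direction by gadgets that read the digits of a number, at the price of rewards written in binary.

**Theorem 3.** *The SPE threshold problem is NP-hard when player 1 has type inf and player 2 has type sup.*

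*Proof.* Take a CNF formula with $n$ variables. We write literals as pairs $(m,\beta)$; such a literal is true under $b\in\{0,1\}^n$ if $b_m=\beta$. For a binary word $c$, let $[c]=\sum_lc_l3^{-l}<1/2$. On words of equal length, this map is strictly increasing for the lexicographic order.

*The game.* The terminals are
$$\top=\{(1,n+1)\},\quad L=[(1,0),(1,n+1)],\quad J=[(0,0),(1,0)],\quad T_m=[(0,m),(1,m+1)],$$
for $1\le m\le n$. For each such $m$ there are three vertices:

- $u_m\in V_1$, with successors $\top$ and $v_m$;
- $v_m\in V_2$, with successors $L$ and $w_m$;
- $w_m\in V_1$, with successors $T_m$ and $e_*$, a vertex defined below.

A *ring* consists, in cyclic order, of an *entry* in $V_2$, a *guard* in $V_1$, and a list of *stages*. A stage is given by a set of literals. It has a vertex in $V_2$ leading to one *token* in $V_1$ for each of these literals. The tokens lead to the next stage, or back to the entry after the last stage.

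Each literal $(m,\beta)$ has a ring of *level* $m$ with entry $e_{m,\beta}$. There is also a final ring of level $n+1$ with entry $e_*$. A ring of level $m$ has the stages $\{(l,0),(l,1)\}$ for $l=1,\dots,m-1$. The final ring has, in addition, one stage per clause. The rings have the following exits:

- from each guard and each token to $J$;
- from each token of a literal $(l,\beta)$ to $e_{l,\beta}$;
- from $e_{m,\beta}$ to $u_m$, and from $e_*$ to $\top$.

A lap around a ring of level $m$ *reads* a word $c\in\{0,1\}^{m-1}$ in its first $m-1$ stages. All laps of a ring have the same length. We can therefore choose nonnegative rewards of polynomial size so that a lap reading $c$ has mean reward
$$\big([c\beta],\ m+[c\beta1^{n-m}]\big)\ \text{ in the ring of }(m,\beta),\qquad([c],\ n+1)\ \text{ in the final ring.}$$
The other edges outside terminals have reward $(0,0)$. We claim that the formula is satisfiable if and only if some SPE from $e_*$ gives player 1 at most $[1^n]$.

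*From an SPE to a valuation.* Let $N_i(v)$ be the infimum of player $i$'s payoffs in SPEs from $v$. An SPE outcome that visits a vertex of $V_i$ with successor $v'$ gives player $i$ at least $N_i(v')$. Let $x=N_1(e_*)\in[0,[1^n]]$, and let $b$ be the least word of length $n$ with $[b]\ge x$. The numbers $y_m=[b_1\dots b_m]+3^{-m}$ are nonincreasing and less than $1$.

An SPE outcome from $w_m$ either visits $e_*$, and gives player 2 at least $n+1$, or ends in $T_m$ with $\mu_2\ge m+\mu_1\ge m+x$ by Lemma 4. It follows that $N_2(w_m)$, $N_2(v_m)$ and $N_2(u_m)$ are at least $m+x$.

Let $\rho$ be an SPE outcome from the entry of a ring of level $m$. Then $\mu_2(\rho)\ge m$, and $\mu_2(\rho)\ge m+x$ if $m\le n$. If moreover $\mu_1(\rho)<1$, then $\rho$ stays in its ring. Indeed, it visits neither $\top$ nor any $u_l$, and the other exits lead to $J$ or to rings of lower level, where player 2 would get less than $m$.

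We prove by induction on $m\le n$ that $N_1(e_{m,1-b_m})\ge y_m$. Otherwise, some SPE outcome $\rho$ from that entry has $\mu_1(\rho)<y_m$. It stays in its ring and, by induction, avoids the tokens of literals that are false under $b$. So all its laps read $c=b_1\dots b_{m-1}$. If $b_m=0$, then $\mu_1(\rho)=[c1]=y_m$. If $b_m=1$, then $\mu_2(\rho)=m+[c01^{n-m}]<m+x$ by the minimality of $b$. Both cases are impossible.

Since $x<y_n$, some SPE outcome from $e_*$ has $\mu_1<y_n$. It stays in the final ring and uses only tokens of literals true under $b$. Hence $b$ satisfies every clause.

*From a valuation to an SPE.* Let $b$ satisfy the formula, and let $x=[b]$. Call a ring *true* if it is the final ring or if its literal is true under $b$. Choose a play $\pi_v$ from every vertex $v$ as follows.

- From the entry of a true ring, repeat a lap that uses only tokens of true literals.
- From the entry of a false ring of level $m$, from $u_m$ and from $v_m$, go to $L$ through $v_m$, with payoff vector $(1,m+x)$.
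- From $w_m$, go to $T_m$, with payoff vector $(x,m+x)$.
- From any other vertex of a ring, go to $J$ as soon as possible, with payoff vector $(1,0)$.
- From a vertex of a terminal, take its loop forever.

The players follow $\pi_{e_*}$, which gives $x\le[1^n]$ to player 1. After any deviation to a vertex $v$, they follow $\pi_v$. As in Lemma 4, deviations inside terminals are not profitable.

Outside terminals, a deviation of player 2 leads to a guard or a token (planned payoff $0$), to $u_m$ or $w_m$ (planned payoff $m+x$), or from $e_*$ to $\top$ (payoff $n+1$). None of these exceeds what the current play gives him. Acting alone, he can deviate only finitely often, so he cannot gain.

Suppose that the current play gives player 1 less than $1$. His deviations outside terminals lead to $J$ (payoff $0$), from a true ring to a true ring of lower level, or from $w_m$ to $e_*$. None of them increases his planned payoff, and he can make only finitely many.

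Suppose finally that the current play gives him $1$. Acting alone, he cannot reach any $w_m$. Every play he can force thus ends in a terminal or in a single ring, and gives him at most $1$. The profile is an SPE. ∎

## 6 Requirements and punishments

We turn to upper bounds. The players and their types are now arbitrary, and the rewards lie in $[-R,R]$.

**Requirements.**

**Definition 6 (Requirement, punishment).** A *requirement* is a map $\lambda:V\to\mathbb R\cup\{+\infty\}$. A play $\rho$ is *$\lambda$-consistent* if $\mu_j(\rho)\ge\lambda(v)$ for all players $j$ and all $v\in\mathsf{Occ}(\rho)\cap V_j$.

A profile $\tau$ is a *$(\lambda,i,\alpha)$-punishment* if $\mathsf{br}_i(\tau)\le\alpha$, and $\langle\tau_{\upharpoonright h}\rangle$ is $\lambda$-consistent for every history $h$ compatible with $\tau_{-i}$. The requirement $\lambda$ is *$\varepsilon$-stable* if, for all $i$ and all $v\in V_i$ with $\lambda(v)<+\infty$, there is a $(\lambda,i,\lambda(v)+\varepsilon)$-punishment from $v$.

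A punishment remains one if $\lambda$ decreases or $\alpha$ increases. In the language of [4], the infimum of the possible values of $\alpha$ from $v\in V_i$ is the value of the negotiation function at $v$.

**Schemes.** Punishments may need infinite memory, but they have finite descriptions.

**Definition 7 (Zone).** A *zone* is a pair $(A,K)$, with $K\subseteq A\subseteq V$, such that $K$ is strongly connected and reachable within $A$ from every vertex of $A$. It is *$(\lambda,i,\alpha)$-admissible* if some $z$ realizable in $K$ satisfies $z_i\le\alpha$, and $z_j\ge\lambda(v)$ for all $j$ and all $v\in A\cap V_j$.

**Definition 8 (Scheme).** A *scheme* against player $i$ consists of:

- a *domain* $U\subseteq V$ that contains all successors of the vertices of $U\cap V_i$;
- for each $u\in U$, a zone $(A_u,K_u)$ with $u\in A_u\subseteq U$;
- for each $u\in U$, a map $s_u$ choosing a successor in $A_u$ for each vertex of $A_u$.

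Its *deviation graph* is defined on the pairs $(u,a)$ with $a\in A_u$. It has the edges $(u,a)\to(u,s_u(a))$ and, when $a\in V_i$, the edges $(u,a)\to(w,w)$ for all $aw\in E$. An edge $(u,a)\to(u',a')$ has weight $r_i(aa')$. We keep only the pairs reachable from some $(u,u)$.

The scheme is *$(\lambda,\alpha)$-valid* if its zones are $(\lambda,i,\alpha)$-admissible and all cycles of its deviation graph have mean weight at most $\alpha$.

**Lemma 6 (App. B).** *Let $U^*$ be the set of vertices from which a $(\lambda,i,\alpha)$-punishment exists.*

1. *The domain of every $(\lambda,\alpha)$-valid scheme against $i$ is contained in $U^*$.*
2. *Some such scheme has domain $U^*$.*
3. *For a fixed number of players, integer rewards, and rational or infinite values of $\lambda$, and for rational $\alpha$, the set $U^*$ is computable in time polynomial in the input size and $R$.*

There are finitely many schemes, and each is valid for a closed set of values $\alpha$. Consequently, if a $(\lambda,i,\alpha)$-punishment from $v$ exists for some $\alpha$, there is a least such $\alpha$.

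**Link with SPEs.** We can now extend the characterization of [4] to arbitrary types.

**Lemma 7.** *A play is an $\varepsilon$-SPE outcome if and only if it is $\lambda$-consistent for some $\varepsilon$-stable $\lambda$. The finite values of $\lambda$ can be taken in $[-R,R]$.*

*Proof.* Let $\sigma$ be an $\varepsilon$-SPE. For $v\in V_i$, let $\lambda(v)$ be the infimum of $\mu_i(\langle\sigma_{\upharpoonright h}\rangle)$ over the histories $h$ ending in $v$, or $+\infty$ if there is none. All the plays $\langle\sigma_{\upharpoonright h}\rangle$ are $\lambda$-consistent. If $\lambda(v)$ is finite, then for every $\delta>0$ some $\sigma_{\upharpoonright h}$ is a $(\lambda,i,\lambda(v)+\varepsilon+\delta)$-punishment from $v$. By the observation above, $\lambda$ is $\varepsilon$-stable.

Conversely, let $\lambda$ be $\varepsilon$-stable, with a punishment $\tau^v$ for each $v$ such that $\lambda(v)$ is finite. Let $\rho$ be $\lambda$-consistent. The players follow $\rho$ until someone deviates. Whenever a player $j$ deviates at a vertex $v$, they proceed as follows. If the profile in force is some $\tau^u$ with $u\in V_j$ and $\lambda(u)\le\lambda(v)$, they keep it. Otherwise they switch to $\tau^v$, regarded as having started at this occurrence of $v$. After every history, the planned play is $\lambda$-consistent, so the vertex $v$ above always has a finite requirement.

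Suppose that after some history only $j$ deviates, and does so first at $v$. From then on, the profile in force is some $\tau^u$ with $u\in V_j$ and $\lambda(u)\le\lambda(v)$, and each switch strictly decreases $\lambda(u)$. One such punishment is therefore eventually kept forever, and $j$ gets at most $\lambda(v)+\varepsilon$. The planned play visited $v$, so it gave him at least $\lambda(v)$. ∎

## 7 Algorithms and complexity

**Theorem 4.** *The $\varepsilon$-SPE threshold and existence problems are in NP, with the players, their types and $\varepsilon$ part of the input.*

*Proof.* Guess the following objects, all of polynomial size:

- the set $F$ of vertices on which $\lambda$ is finite;
- a zone $(A,K)$ with $v_0\in A\subseteq F$;
- for each $i$ and $v\in F\cap V_i$, a scheme against $i$ whose domain contains $v$ and is contained in $F$.

Treat the values $\lambda(v)$, for $v\in F$, as real unknowns. Require that the scheme guessed for each $v$ be $(\lambda,\lambda(v)+\varepsilon)$-valid. Require also that some $z$ realizable in $K$ lie between the thresholds and satisfy $z_j\ge\lambda(u)$ for all $j$ and $u\in A\cap V_j$. By Lemmas 1, 6 and 7, the instance is positive if and only if these conditions can be met for some guess.

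The conditions form a linear program of polynomial size. Realizability is linear in the flows. All cycles of a graph have mean weight at most $\alpha$ if and only if there are numbers $p(x)$ such that $p(y)\ge p(x)+\omega-\alpha$ for each edge $x\to y$ of weight $\omega$. The program can be solved in polynomial time. The existence problem is the case of the thresholds $-R$ and $R$. ∎

**A fixed number of players.** In the next three statements, the rewards are integers in $[-R,R]$.

**Lemma 8.** *Fix the number of players. Given an instance of the threshold problem and nonempty finite sets $\Lambda_i\subseteq\mathbb Q$, one can decide in time polynomial in the input size and $R$ whether some play from $v_0$, with payoff vector between the thresholds, is consistent with an $\varepsilon$-stable requirement mapping each $V_i$ into $\Lambda_i\cup\{+\infty\}$.*

*Proof.* Start with $\lambda(v)=\min\Lambda_i$ for $v\in V_i$. While some $v\in V_i$ has a finite requirement but no $(\lambda,i,\lambda(v)+\varepsilon)$-punishment, raise $\lambda(v)$ to the next element of $\Lambda_i\cup\{+\infty\}$. There are polynomially many steps, and each test is given by Lemma 6(3).

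Let $\lambda'$ be any $\varepsilon$-stable requirement with values in the given sets. The inequality $\lambda\le\lambda'$ is invariant: if $\lambda(v)=\lambda'(v)$ is finite, the punishment for $\lambda'$ is one for $\lambda$, and $\lambda(v)$ is not raised. So the process returns the least such requirement.

To search for a $\lambda$-consistent play, enumerate the vectors $t$ whose entry $t_j$ is $-\infty$ or a finite value of $\lambda$ on $V_j$. Keep only the vertices $v\in V_j$ with $\lambda(v)\le t_j$. In each strongly connected component reachable from $v_0$ in that subgraph, look for a realizable $z\ge t$ between the thresholds. ∎

**Theorem 5.** *Fix the number of players. Given an instance of the threshold problem and an integer $N\ge1$, there is an algorithm, polynomial in the input size, $R$ and $N$, that accepts if an $\varepsilon$-SPE meets the thresholds and rejects if no $(\varepsilon+1/N)$-SPE does.*

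*Proof.* Rounding an $\varepsilon$-stable requirement down to multiples of $1/N$ gives an $(\varepsilon+1/N)$-stable one, and consistent plays remain consistent. By Lemma 7, it suffices to apply Lemma 8 with the parameter $\varepsilon+1/N$ and with each $\Lambda_i$ the set of multiples of $1/N$ in $[-R,R]$. ∎

**Theorem 6.** *If there are two players, player 1 of type inf and player 2 of type sup, the $\varepsilon$-SPE threshold problem can be solved in time polynomial in the input size and $R$.*

*Proof.* Let $Q_1$ be the set of fractions in $[-R,R]$ with denominator at most $|V|^2$. It contains the mean of every simple cycle of the game or of a deviation graph. Let $Q_2$ consist of $Q_1$ and of the second coordinates of the points that have first coordinate in $Q_1-\varepsilon$ and lie on a nonvertical segment with endpoints in $Q_1^2$. Both sets have size polynomial in $|V|$ and $R$. By Lemmas 7 and 8, it suffices to show that below each $\varepsilon$-stable $\lambda$ there is an $\varepsilon$-stable $\lambda'$ with finite values in $Q_i-\varepsilon$ on $V_i$.

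For $v\in V_i$, let $\beta(v)\in[-R,R]\cup\{+\infty\}$ be the least $\alpha$ for which a $(\lambda,i,\alpha)$-punishment from $v$ exists. Let $\beta'(v)$ be $\beta(v)$ rounded down to $Q_i$ when it is finite, and $+\infty$ otherwise. Set $\lambda'=\beta'-\varepsilon$. Then $\lambda'\le\lambda$.

Fix $v\in V_i$ with $\alpha=\beta(v)$ finite, and let $\alpha'=\beta'(v)$. Take a $(\lambda,\alpha)$-valid scheme whose domain $U$ contains $v$. We show that it is $(\lambda',\alpha')$-valid. Its simple cycles have means in $Q_1$, hence at most $\alpha'$. Each $u\in U\cap V_i$ has $\beta(u)\le\alpha$, hence $\lambda'(u)\le\alpha'$.

Consider a zone $(A,K)$ of the scheme, with its vector $z$ realized by flows $\phi^1,\phi^2$. If $z_i\le\alpha'$, the same vector works. Assume that $\alpha'<z_i\le\alpha$.

- *Case $i=1$.* The minimum of $r_1$ over the flows on $K$ lies in $Q_1$ and is at most $\alpha$, so it is at most $\alpha'$. By convexity, some flow $\psi$ has $r_1(\psi)=\alpha'$. If $r_2(\psi)\le z_2$, the pair $(\psi,\phi^2)$ realizes $(\alpha',z_2)$. Otherwise $(\psi,\psi)$ realizes $(\alpha',r_2(\psi))$. Either vector shows that the zone is $(\lambda',1,\alpha')$-admissible.
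- *Case $i=2$.* Let $t\in Q_1-\varepsilon$ be the maximum of $\lambda'$ on $A\cap V_1$, or $-R-\varepsilon$ if that set is empty. The polygon $\{r(\phi)\mid\phi\text{ a flow on }K,\ r_1(\phi)\ge t\}$ contains $r(\phi^2)$. Its least second coordinate is attained at a vertex, so it lies in $Q_2$ and is at most $\alpha'$. By convexity, some flow $\psi$ has $r_1(\psi)\ge t$ and $r_2(\psi)=\alpha'$. The vector $r(\psi)$ shows that the zone is $(\lambda',2,\alpha')$-admissible.

By Lemma 6(1), $\lambda'$ is $\varepsilon$-stable. ∎

**The classification.** With a single player, let $m$ be the largest mean of a cycle reachable from $v_0$. The $\varepsilon$-SPE outcomes are exactly the plays with payoff at least $m-\varepsilon$, since the player can continue optimally after any deviation. By Lemma 1, the threshold problem is then in $\mathbf P$.

Among three or more players, two have the same type. Theorems 1 and 2 then apply, with the remaining players controlling no vertex. Together with Theorems 3, 4 and 6 and the remark in Section 4, this gives the following.

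**Theorem 7.** *Fix a set of players and their types. The $\varepsilon$-SPE threshold problem in mean-payoff games is:*

1. *in $\mathbf P$, if there is one player;*
2. *NP-complete, and solvable in pseudo-polynomial time for integer rewards, if there are exactly two players and their types differ;*
3. *NP-complete even for rewards in $\{0,1\}$, in all other cases.*

*In the third case, for rewards in $\{0,1\}$ and a fixed rational $\varepsilon\ge0$, the threshold problem is NP-complete if $\varepsilon<1$ and in $\mathbf P$ otherwise. The existence problem is NP-complete if $\varepsilon<1/2$, and always has a positive answer otherwise.*

## References

[1] M. Bodirsky and M. Mamino. Tropically convex constraint satisfaction. *Theory Comput. Syst.* 62, 2018.

[2] L. Brice. *Equilibria in Multiplayer Graph Games: An Algorithmic Study.* PhD thesis, Université libre de Bruxelles. arXiv:2605.19954.

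[3] L. Brice. The weak negotiation function. arXiv:2611.34442, 2026.

[4] L. Brice, J.-F. Raskin and M. van den Bogaard. Subgame-perfect equilibria in mean-payoff games. *CONCUR* 2021; journal version in *Log. Methods Comput. Sci.* 19(4), 2023.

[5] L. Brice, J.-F. Raskin and M. van den Bogaard. On the complexity of SPEs in parity games. *CSL* 2022.

[6] L. Brice, J.-F. Raskin and M. van den Bogaard. The complexity of SPEs in mean-payoff games. *ICALP* 2022. arXiv:2202.08499.

[7] V. Bruyère, C. Grandmont, N. Meunier and J.-F. Raskin. Subgame perfection in graph games with ω-recognizable preference relations. arXiv:2609.22906, 2026.

[8] K. Chatterjee, L. Doyen, H. Edelsbrunner, T. A. Henzinger and P. Rannou. Mean-payoff automaton expressions. *CONCUR* 2010.

[9] K. Chatterjee, R. Luo, R. Saona and J. Svoboda. Linear equations with min and max operators: computational complexity. arXiv:2412.12228, 2024.

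[10] A. Ehrenfeucht and J. Mycielski. Positional strategies for mean payoff games. *Int. J. Game Theory* 8, 1979.

[11] K. Etessami, C. Papadimitriou, A. Rubinstein and M. Yannakakis. Tarski's theorem, supermodular games, and the complexity of equilibria. *ITCS* 2020.

[12] J. Flesch and A. Predtetchinski. A characterization of subgame-perfect equilibrium plays in Borel games of perfect information. *Math. Oper. Res.* 42, 2017.

[13] E. Grädel and M. Ummels. Solution concepts and algorithms for infinite multiplayer games. In *New Perspectives on Games and Interaction*, 2008.

[14] OpenAI. Deterministic quasipolynomial-time mean-payoff games. Preprint, September 2026.

[15] E. Solan and N. Vieille. Deterministic multi-player Dynkin games. *J. Math. Econom.* 39, 2003.

[16] M. Ummels and D. Wojtczak. The complexity of Nash equilibria in limit-average games. *CONCUR* 2011.

[17] U. Zwick and M. Paterson. The complexity of mean payoff games on graphs. *Theoret. Comput. Sci.* 158, 1996.

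## A Proof of Lemma 1

Suppose that $\mathsf{Inf}(\rho)\subseteq K$. Every accumulation point of the edge-frequency vectors of the prefixes of $\rho$ is a flow on $K$. Choose $\phi^i$ to be such a point along a subsequence on which player $i$'s average reward tends to $\mu_i(\rho)$. These flows realize $\mu(\rho)$.

Conversely, let $(\phi^j)_j$ realize $z$, and let $v\in K$. A flow is a convex combination of simple cycles, so it is a limit of frequency vectors of closed walks through $v$ in $K$. Let $j_1,j_2,\dots$ run cyclically through $\Pi$. Choose such walks $C_m$ with frequency vector within $1/m$ of $\phi^{j_m}$. Consider the play $C_1^{n_1}C_2^{n_2}\cdots$, where
$$n_m|C_m|\ge m\Big(|C_{m+1}|+\sum_{l<m}n_l|C_l|\Big).$$
At the end of the $m$-th block, its frequency vector is within $o(1)$ of $\phi^{j_m}$. During the next block, it is within $o(1)$ of the segment from $\phi^{j_m}$ to $\phi^{j_{m+1}}$. The accumulation points thus include every $\phi^j$ and lie in their convex hull, so the payoff vector is $z$. ∎

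## B Proof of Lemma 6

**From schemes to punishments.** Consider a valid scheme with domain $U$. For $u\in U$, let $z^u$ witness the admissibility of $(A_u,K_u)$. For $a\in A_u$, Lemma 1 gives a play $\eta_{u,a}$ from $a$ that stays in $A_u$ and has payoff vector $z^u$.

The punishment proceeds in rounds, the first of which begins at the given vertex of $U$. A round that begins at $u$ after $t$ steps has two phases. It first follows $s_u$ for $(t+1)^2$ steps, reaching some vertex $a$, and then follows $\eta_{u,a}$. When player $i$ deviates to a vertex $w$, necessarily in $U$, a new round begins at $w$. Every planned play stays in some $A_u$ and has payoff vector $z^u$. It is therefore $\lambda$-consistent and gives player $i$ at most $\alpha$.

It remains to bound $\mu_i(\rho)$ for a play $\rho$ with infinitely many rounds. Call a round *long* if it completes its first phase, and count the deviation that ends a long round as part of its second phase. The portions of $\rho$ between second phases are projections of paths of the deviation graph. For some constant $C$, every such path of length $\ell$ has weight at most $\alpha\ell+C$. If only finitely many rounds are long, this gives $\mu_i(\rho)\le\alpha$. Assume that infinitely many are long.

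- *Player $i$ has type inf.* Consider a long round beginning at time $t$. At the end of its first phase, $t+(t+1)^2$ steps have been played, with total reward at most $Rt+\alpha(t+1)^2+C$. The ratio tends to $\alpha$, so $\mu_i(\rho)\le\alpha$.
- *Player $i$ has type sup.* Fix $\delta>0$. There are finitely many plays $\eta_{u,a}$, each with limit superior at most $\alpha$. So for some constant $C_\delta$, the first $\ell$ steps of any second phase have total reward at most $(\alpha+\delta)\ell+C_\delta$. Only $o(n)$ long rounds begin during the first $n$ steps of $\rho$. These steps therefore have total reward at most $(\alpha+\delta)n+o(n)$. Since $\delta$ is arbitrary, $\mu_i(\rho)\le\alpha$.

This proves (1).

**From punishments to schemes.** We may assume $\alpha\le R$. Let $U\subseteq V$. For each vector $t$ whose entry $t_j$ is $-\infty$ or a finite value of $\lambda$ on $V_j$, let
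$$U_t=\bigcup_j\{v\in U\cap V_j\mid\lambda(v)\le t_j\}.$$
For each strongly connected component $K$ of $U_t$ containing an edge, let $A$ be the set of vertices that reach $K$ within $U_t$. Keep the zone $(A,K)$ if some $z\ge t$ with $z_i\le\alpha$ is realizable in $K$.

This gives a family $\mathcal Z(U)$ of at most $|V|(|V|+1)^{|\Pi|}$ admissible zones. Every $\lambda$-consistent play $\rho$ in $U$ with $\mu_i(\rho)\le\alpha$ stays in one of them: take for $t_j$ the maximum of $\lambda$ on $\mathsf{Occ}(\rho)\cap V_j$, and for $K$ the component containing $\mathsf{Inf}(\rho)$.

We define a zero-sum game between Prover, who minimizes, and Challenger. It simulates a step from a vertex $a$ by three moves.

1. Prover announces a zone $(A,K)\in\mathcal Z(U)$ with $a\in A$. She must repeat the previous zone unless the game has just started or Challenger has just deviated.
2. She proposes an edge $aa'$ with $a'\in A$.
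3. Challenger accepts it or, if $a\in V_i$, deviates along any edge $aw$.

The positions record the current vertex, the current zone if there is one, and the proposal. The third move has weight three times the reward $r_i$ of the edge taken, and the other two have weight $0$. If Prover has no zone to announce, the game enters a loop of weight $R+1$. Let $U'\subseteq U$ be the set of starting vertices from which she can keep the limit inferior of the average weight at most $\alpha$. Starting from $U=V$, replace $U$ by $U'$ until the two are equal.

The inclusion $U^*\subseteq U$ is invariant. Indeed, let $\tau$ be a punishment. For every $h$ compatible with $\tau_{-i}$, the profile $\tau_{\upharpoonright h}$ is again a punishment. So $\langle\tau_{\upharpoonright h}\rangle$ stays in $U^*\subseteq U$, and hence in a zone of $\mathcal Z(U)$. At the start and after each deviation, Prover announces such a zone for the history $h$ built so far, and proposes the edges of that play. The resulting play is compatible with $\tau_{-i}$. Its average reward has limit inferior at most $\alpha$, whatever the type of $i$. Thus $U^*\subseteq U'$.

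When the iteration stops, Prover wins from every vertex of $U$. Challenger may deviate at once, so $U$ contains all successors of $U\cap V_i$. Take the memoryless strategy given by Lemma 2. Let $(A_u,K_u)$ be the zone it announces when starting from $u$, and let $s_u(a)$ be the vertex it proposes from $a$ in that zone.

Each cycle of the resulting deviation graph gives a cycle with the same mean that is reachable under this strategy. The scheme is therefore valid, and (1) gives $U=U^*$. This proves (2).

There are at most $|V|+1$ iterations. For a fixed number of players, each solves polynomially many linear programs and one zero-sum game of polynomial size with integer weights of magnitude $O(R+1)$. Lemma 2 then gives (3). ∎
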